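\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uh}{\mathcal{H}}

\begin{document}
\title{Zilber-Pink for Curves and Small Linear Forms in Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Zilber-Pink Conjecture for curves in a power $Y(1)^n$ of the modular curve is known for $n\leq 3$ and open for $n\geq 4$. I prove that a counterexample over $\Qb$, for any $n$, would produce nonzero integer linear forms in a fixed finite list of periods, of height at most $H$ and of size less than $\exp(-H^\kappa)$. The conjecture therefore follows, for every such curve, from a subexponential lower bound for these forms. I do not prove that bound. A case of it due to Masser gives a new unconditional finiteness result in $Y(1)^4$.
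\end{abstract}

\section{Introduction}
The function $j$ on the upper half plane $\uh$ identifies the modular curve $Y(1)$ with the affine line. A subvariety of $Y(1)^n$ is \emph{special} if it is a component of a set defined by modular equations $\Phi_N(j_a,j_b)=0$ and by setting some coordinates equal to singular moduli. The Andr\'e-Oort theorem describes the special subvarieties contained in a given variety. Spence \cite{Spe} extended it to an almost holomorphic modular function, and presented it as one piece of the Zilber-Pink Conjecture, which concerns all unexpectedly large intersections with special subvarieties. For curves, that conjecture reads as follows. We call a curve \emph{Hodge generic} if it lies in no proper special subvariety.

\begin{conjecture}[Zilber-Pink for Curves]\label{conj}
Let $C\subseteq Y(1)^n$ be an irreducible Hodge generic curve over $\Qb$. Then only finitely many points of $C$ lie on special subvarieties of codimension at least $2$.
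\end{conjecture}

Habegger and Pila \cite{HP12} proved this for asymmetric curves. For arbitrary $C$ they dealt with the special subvarieties on which some coordinate is a singular modulus. Daw and Orr \cite{DO} treated curves whose closure contains $(\infty,\dots,\infty)$, and other kinds of boundary point were allowed by Papas \cite{Pap24} and by Daw, Orr and Papas \cite{DOP}. Papas \cite{Pap26} has just completed the case $n=3$. His argument needs two isogenies with a common source. What remains is the case of two isogenies between disjoint pairs of coordinates.

This paper reduces the whole of \ref{conj} to a question about fixed numbers. In Section \ref{sect:periods} we attach to each place $p\leq\infty$ a field $\per_p\subseteq\C_p$ of periods. The field $\per_\infty$ is the algebraic closure of the field generated by the logarithms of algebraic numbers and by the periods and quasi-periods of elliptic curves over $\Qb$.

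\begin{definition}
A tuple $\theta\in\C_p^r$ is \emph{wild} if there is a $\kappa>0$ such that, for arbitrarily large $H$, the inequalities
\[0<|n_1\theta_1+\dots+n_r\theta_r|_p<\exp(-H^\kappa),\qquad \max_i|n_i|\leq H\]
have a solution in integers.
\end{definition}

Our main result is unconditional.

\bigskip\noindent
\textbf{Theorem \ref{main}.} \emph{If Conjecture \ref{conj} fails for some curve, then $\per_p$ contains a wild tuple for some $p\leq\infty$.}

\bigskip
This falls short of a proof of \ref{conj}, because I cannot show that wild tuples of periods do not exist. That missing statement asks for no independence of any kind, since forms which vanish are ignored. One expects the nonzero forms to be bounded below by a power of $H$, and Baker's method gives bounds far stronger than we need for forms in the logarithms, periods and quasi-periods themselves. The difficulty lies in their products. Proofs of Schanuel's conjecture and of general independence statements for periods have been announced by OpenAI \cite{OAI}. I know that work only at second hand \cite{Feng}, and I do not use it. A weak quantitative form of those statements, complex and $p$-adic, would complete the proof of \ref{conj}.

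When the relevant form involves no product of transcendental periods, we get finiteness outright. In the following, unlike in \cite{Pap24}, two coordinates of the boundary point need not be special.

\bigskip\noindent
\textbf{Corollary \ref{cm}.} \emph{Let $C\subseteq Y(1)^4$ be an irreducible Hodge generic curve over $\Qb$. Suppose its closure contains a point $(\infty,c_2,c_3,c_4)$, where $c_2$ is an algebraic integer or $\infty$, $c_3$ is a singular modulus, and $c_4$ is finite and not a singular modulus. Then only finitely many points of $C$ have $j_1$ isogenous to $j_2$ and $j_3$ isogenous to $j_4$.}

\bigskip
The papers \cite{DO,Pap24,DOP,Pap26} bound heights with $G$-functions. We follow instead the outline of Andr\'e's proof of Andr\'e-Oort for $Y(1)^2$ \cite{And98}, in which a conjugate is forced very near the boundary and a transcendence measure is applied. To force such a conjugate, we must show that the height is not spread over many primes of multiplicative reduction. We do this using the intermediate curves of the isogeny, in the spirit of the use of modular units by Bilu and Parent \cite{BP}. The approximation problem we arrive at contains that of bounding the distance from a fixed point to a Hecke orbit, which also arises in work of Charles \cite{Cha}.

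Section \ref{sect:periods} constructs local coordinates in which isogenies become bilinear equations. Section \ref{sect:heights} finds the conjugate near the boundary, and Section \ref{sect:boundary} extracts a small linear form from it. Section \ref{sect:zp} combines these with point counting.

\section{Periods and Period Coordinates}\label{sect:periods}
For each $p\leq\infty$, fix an embedding of $\Qb$ in $\C_p$, where $\C_\infty=\C$. For finite $p$, $\log$ is the Iwasawa logarithm; for $p=\infty$ we allow every determination. We write $J(q)=q^{-1}+744+\cdots$ and $E_2(q),E_4(q),E_6(q)$ for the usual $q$-expansions.

\begin{definition}\label{def:per}
The field $\per_p$ is the algebraic closure in $\C_p$ of the field generated by:
\begin{itemize}
\item[(a)] the numbers $\log\alpha$, for $\alpha\in\Qb^\times$;
\item[(b)] the numbers $\log q$, $E_2(q)$, $E_4(q)$, $E_6(q)$, for $0<|q|_p<1$ with $J(q)\in\Qb$;
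\item[(c)] if $p$ is finite, the matrix entries, in bases defined over $\Qb$, of the maps
\[H^1_{\mathrm{dR}}(B)\otimes\C_p\to H^1_{\mathrm{dR}}(A)\otimes\C_p\]
induced through the crystalline comparison \cite{BO} by homomorphisms between the reductions of $A$ and $B$. Here $A$ and $B$ are elliptic curves over $\Qb$ with good reduction.
\end{itemize}
\end{definition}
The numbers in (b) are essentially the values, at points with algebraic $j$-invariant, of $\tau$ and of the functions $\chi$ and $f$ of \cite{Spe}. Periods of the kind in (c) go back to Andr\'e; see \cite{DOP}.

From now on $C$ is an irreducible Hodge generic curve over $\Qb$. Let $X$ be a smooth projective curve covering the closure of $C$, on which each nonconstant coordinate $j_i$ lifts to the modular curve of full level 3. Away from the poles of such a $j_i$ we then have an elliptic scheme $\cE_i$ with invariant $j_i$. Until Section \ref{sect:zp}, all indices refer to nonconstant coordinates. Implied constants may depend on $C$ and on fixed choices, but never on the point $s$.

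\begin{proposition}\label{coords}
Fix $p\leq\infty$, a point $c\in X(\Qb)$ and a local parameter $x\in\Qb(X)$ at $c$. There are a disc $|x|_p\leq r<1/3$ about $c$, integers $m_i\geq 0$, series $u_i\in\per_p[[x]]$ converging on the disc, and matrices $g_1,\dots,g_k$ over $\per_p$, with the following properties.
\begin{itemize}
\item[(i)] Let $s\neq c$ be an algebraic point of the disc, and put $\ell=-\log|x(s)|_p$. There is an $L\in\C_p$ such that the numbers $\tau_i=m_iL+u_i(x(s))$ satisfy
\begin{equation}\label{bilinear}
(\gamma\tau_a+\delta)\tau_b=\alpha\tau_a+\beta
\end{equation}
whenever $\Phi_N(j_a(s),j_b(s))=0$. Here $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ is invertible, and is an integer combination of the $g_l$ with coefficients $\ll N\ell$.
\item[(ii)] The $u_i$ are algebraically independent over $\C_p$.
\end{itemize}
\end{proposition}
\begin{proof}
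Call $i$ \emph{toric} if $p=\infty$ or $|j_i(c)|_p>1$, including the case of a pole, and \emph{good} otherwise. We shrink the disc whenever necessary.

For toric $i$ there is an analytic function $q_i(x)$ with $J(q_i)=j_i$. (At $p=\infty$, the level structure takes care of the values 0 and 1728.) It is $x^{m_i}$ times a unit, so that
\[\log q_i=m_i\log x+u_i(x).\]
If $c$ is a pole of $j_i$, then $q_i\in\Qb[[x]]$, so $u_i$ has algebraic coefficients apart from a constant term of type (a). Otherwise, put $q_0=q_i(0)$ and $w=u_i-\log q_0$, so that $J(q_0e^w)=j_i(x)$. By Ramanujan's differential equations, the left side is a nonconstant series in $w$ whose coefficients are rational in $E_2(q_0),E_4(q_0),E_6(q_0)$. As $\per_p$ is algebraically closed, $w\in\per_p[[x]]$. For $p=\infty$ we divide $u_i$ by $2\pi\sqrt{-1}$ and take $L=\log x(s)/(2\pi\sqrt{-1})$, with the principal logarithm. For finite $p$ we take $L=\log x(s)$.

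For good $i$, all fibres of $\cE_i$ over the disc have the same good reduction. Take a horizontal basis $\epsilon_1,\epsilon_2$ for the Gauss-Manin connection which is algebraic at $c$. Write an algebraic invariant differential as $y_1\epsilon_1+y_2\epsilon_2$, arranging that $y_2(0)=1$. Put $m_i=0$ and $u_i=y_1/y_2\in\Qb[[x]]$.

We now check (i). For $p=\infty$, the $\tau_i$ are period ratios of the fibres, so $\tau_b=g\tau_a$ for an integer matrix $g$ of determinant $N$. The $\tau_i$ have bounded real parts and $1\ll\operatorname{Im}\tau_i\ll\ell$. Each is thus the image of $\sqrt{-1}$ under an element of $\operatorname{SL}_2(\mathbb{R})$ of norm $\ll\ell^{1/2}$, and the entries of $g$ are $\ll N^{1/2}\ell$.

For finite $p$, isogenous curves have the same reduction type, so $a$ and $b$ are both toric or both good. In the toric case $q_a^e=q_b^{e'}$ with $ee'=N$, as we recall in the proof of \ref{middle} below. Hence $e\tau_a=e'\tau_b$. In the good case, the horizontal sections are identified with the crystalline cohomology of the common reduction, compatibly with the comparison isomorphism at every fibre and with isogenies (\cite{BO,Ogus}; see \cite[\S3]{DOP}). The isogeny reduces to a vector of degree $N$ in the fixed lattice of homomorphisms between the two reductions. The degree is a positive definite form, so this vector has coordinates $\ll N^{1/2}$. Pullback preserves the Hodge line, which gives (\ref{bilinear}) with matrices of type (c).

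For (ii), suppose first that $p=\infty$, and regard the $\tau_i$ as multivalued functions on $X$, punctured at the poles of the $j_i$ and at the zeros and poles of $x$. The $\cE_i$ are nonisotrivial and pairwise nonisogenous, so their joint monodromy is Zariski dense in a power of $\operatorname{SL}_2$ \cite{And92}. So is the image of the commutator subgroup of the fundamental group, and this subgroup fixes $\log x$. Continuing a polynomial relation between $\log x$ and the $\tau_i$ along such loops shows that the relation is trivial. Thus $\log x$ and the $\tau_i$ are algebraically independent, and so are the $u_i$.

For finite $p$, each $m_i\log x+u_i$ solves the Schwarzian equation of the period ratio,
\[\{\tau,j_i\}=\frac{j_i^2-1968j_i+2654208}{2j_i^2(j_i-1728)^2}.\]
For toric $i$ this is an identity of $q$-expansions. For good $i$, the series $u_i$, read over $\C$, is a M\"obius transform of the period ratio. Now apply a field isomorphism $\C_p\to\C$ over $\Qb$ to the coefficients. Two solutions of this equation in $\C((x))(\log x)$ differ by a constant M\"obius transformation, so the claim follows from the case $p=\infty$.
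\end{proof}

\section{Heights of Isogenous Points}\label{sect:heights}
We write the absolute logarithmic height as $h(\alpha)=\sum_v w_v\log^+|\alpha|_v$, where the weights of the places above any one place of $\Q$ sum to 1. The next lemma says that two curves joined by a long isogeny cannot both draw much of their height from the same finite places.

\begin{lemma}\label{middle}
Let $E\to E'$ be a cyclic isogeny of degree $N$ over $\Qb$. Then
\[\sum_{v\nmid\infty}w_v\min\bigl(\log^+|j(E)|_v,\log^+|j(E')|_v\bigr)\ll N^{-1/3}\bigl(h(j(E))+1\bigr),\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $G$ be the kernel. For $e\mid N$, let $E^{(e)}$ be the quotient of $E$ by the subgroup of $G$ of order $e$. We work in a number field over which all of these are defined.

Take $v\mid p$ with $|j(E)|_v>1$. Then $E(\C_p)=\C_p^\times/q^\Z$, where $|q|_v=|j(E)|_v^{-1}$. The intersection of $G$ with the image of the units is $\mu_e$ for some $e\mid N$, and $z\mapsto z^e$ identifies $E^{(e)}$ with $\C_p^\times/q^{e\Z}$. The image of $G$ in this curve has order $e'=N/e$ and meets the image of the units trivially. Its preimage in $\C_p^\times$ is therefore infinite cyclic, with a generator $q'$ satisfying $(q')^{e'}=q^e$. This $q'$ is the Tate parameter of $E'$. Hence
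\[\log|j(E^{(e)})|_v=e\log|j(E)|_v=e'\log|j(E')|_v.\]
One of $e$ and $e'$ is at least $N^{1/2}$. So the sum in question is at most
\[N^{-1/2}\sum_{e\mid N}h(j(E^{(e)})).\]
Pazuki \cite{Paz} shows that $h(j(E^{(e)}))\leq h(j(E))+12\log e+10$. The divisor bound finishes the proof.
\end{proof}

Fix distinct indices $a,b$, a pole $c$ of $j_a$ on $X$, and a local parameter $x$ at $c$. Choose a nonconstant $t\in\Qb(X)$ whose only pole is $c$, and put $h(s)=h(t(s))$. For each nonconstant $j_i$, the quantities $h(j_i(s))+1$ and $h(s)+1$ are comparable. Let $S$ consist of $\infty$ and, if $j_b(c)$ is finite, the primes dividing its denominator.

\begin{proposition}\label{concentration}
Suppose that $\Phi_N(j_a(s),j_b(s))=0$, and that $N$ and $h(s)$ are sufficiently large. Then there are $p\in S$ and $\sigma\in\operatorname{Gal}(\Qb/\Q)$ such that $s^\sigma$ lies in a prescribed $p$-adic disc about $c^\sigma$ in $X^\sigma$, and
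\[-\log|x^\sigma(s^\sigma)|_p\gg h(s).\]
\end{proposition}
\begin{proof}
If $f\in\Qb(X)$ has a pole at $c$, then $t$ is integral over $\Qb[f]$. It follows that
\begin{equation}\label{integral}
\log^+|t(s)|_v\leq B\log^+|f(s)|_v+\gamma_v.
\end{equation}
Here $B$ is constant, and $\gamma_v\geq 0$ depends only on the place of $\Q$ below $v$ and vanishes for almost all such places. We take $B$ and $\gamma_v$ to serve for each of the functions $f$ used below.

We claim that for every $v$ not above $S$,
\begin{equation}\label{claim}
\log^+|t(s)|_v\leq B\min\bigl(\log^+|j_a(s)|_v,\log^+|j_b(s)|_v\bigr)+\gamma_v.
\end{equation}
If $j_b(c)=\infty$, this is (\ref{integral}) for $j_a$ and $j_b$. Otherwise, use (\ref{integral}) for $j_a$ and $1/(j_b-j_b(c))$. If $\log|t(s)|_v>\gamma_v$, we get $|j_a(s)|_v>1$ and $|j_b(s)-j_b(c)|_v<1$. Since $j_b(c)$ is $v$-integral, so is $j_b(s)$. The two isogenous curves would then have different reduction types. So $\log^+|t(s)|_v\leq\gamma_v$, and (\ref{claim}) holds.

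Summing (\ref{claim}) and applying \ref{middle} gives
\[h(s)\leq\sum_{p\in S}\max_\sigma\log^+|\sigma(t(s))|_p+O\bigl(N^{-1/3}h(s)+1\bigr).\]
Thus $\log|t^\sigma(s^\sigma)|_p\gg h(s)$ for some $p\in S$ and some $\sigma$. The only pole of the finite map $t^\sigma$ is $c^\sigma$, and the data $(X,c,t,x)$ have finitely many conjugates. The result follows.
\end{proof}

\section{Points Near the Boundary}\label{sect:boundary}
A single isogeny does not keep a point away from the boundary, since (\ref{bilinear}) can usually be solved for $L$. With two isogenies we can eliminate $L$. Fix two distinct pairs $\{a,b\}$ and $\{a',b'\}$, which may overlap.

\begin{proposition}\label{small}
In the setting of \ref{coords}, there are a finite tuple $\theta$ in $\per_p$ and a constant $D$ with the following property. Let $s\neq c$ be an algebraic point of the disc $|x|_p\leq r/2$, and put $\ell=-\log|x(s)|_p$. Suppose both pairs satisfy modular equations of level at most $\Delta$ at $s$. Then there is an integer vector $\mathbf{n}$ with
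\[\|\mathbf{n}\|\ll(\Delta\ell)^D,\qquad 0<|\mathbf{n}\cdot\theta|_p\ll(\Delta\ell)^De^{-\ell}.\]
\end{proposition}
\begin{proof}
Let $g,g'$ be the two matrices given by \ref{coords}(i). In independent variables $T_i$, put
\[F=(\gamma T_a+\delta)T_b-(\alpha T_a+\beta),\]
and define $F'$ from $g'$ in the same way. Since $g$ is invertible, $F$ is irreducible and involves both $T_a$ and $T_b$. The same applies to $F'$. The pairs are distinct, so $F$ and $F'$ are coprime. They remain coprime after the invertible substitution $T_i=m_i\Lambda+U_i$, where $\Lambda$ is a further variable, and they have degree at most 2 in $\Lambda$.

If one of them is independent of $\Lambda$, call it $R$. Otherwise let $R$ be their resultant with respect to $\Lambda$. In both cases $R$ is a nonzero polynomial in the $U_i$ lying in the ideal $(F,F')$. Put
\[\rho(x)=R\bigl((u_i(x))_i\bigr).\]
By \ref{coords}(ii) this series is nonzero, and by \ref{coords}(i) it vanishes at $x(s)$.

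According to the degrees of $F$ and $F'$ in $\Lambda$, the polynomial $R$ is given by one of at most nine universal formulae. Each is a polynomial over $\Z$ in the $U_i$ and the entries of $g$ and $g'$. Expand these entries in terms of the fixed matrices $g_l$. We obtain finitely many series $f_\mu\in\per_p[[x]]$, independent of $s$ and convergent on $|x|_p\leq r$, such that
\[\rho=\sum_\mu n_\mu f_\mu,\qquad n_\mu\in\Z,\qquad |n_\mu|\ll(\Delta\ell)^D.\]

The $f_\mu$ span a finite-dimensional space, so the nonzero elements of that space vanish at 0 to order at most some fixed $l_0$. Let $\theta$ list the coefficients of $1,x,\dots,x^{l_0}$ in all the $f_\mu$. Write $\rho=\sum_{k\geq l}\rho_kx^k$ with $\rho_l\neq 0$. Then $l\leq l_0$, so $\rho_l=\mathbf{n}\cdot\theta$ for a vector $\mathbf{n}$ of the required size. Moreover $|\rho_k|_p\ll(\Delta\ell)^Dr^{-k}$. Since $\rho(x(s))=0$ and $x(s)\neq 0$,
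\[|\rho_l|_p\leq\sum_{k>l}|\rho_k|_p\,|x(s)|_p^{k-l}\ll(\Delta\ell)^De^{-\ell}.\qedhere\]
\end{proof}

\section{Zilber-Pink for Curves}\label{sect:zp}
We now allow constant coordinates. Fix two distinct pairs of indices, and let $\Sigma$ be the set of points of $C$ at which both pairs are isogenous. For $s\in\Sigma$, let $N$ and $N'$ be the two minimal isogeny degrees, and put $\Delta=\max(N,N')$. Minimal isogenies are cyclic. Each modular hypersurface meets $C$ in a finite set, so the points of $\Sigma$ are algebraic, and both $N$ and $N'$ tend to infinity along any sequence of distinct points of $\Sigma$.

The following upper bound is the counting argument of Habegger and Pila \cite{HP12,HP16}. We include it for completeness.

\begin{proposition}\label{count}
For $s\in\Sigma$ and any $\epsilon>0$, we have $[\Q(s):\Q]\ll_\epsilon\Delta^\epsilon$.
\end{proposition}
\begin{proof}
Let $Z$ be the set of $(g,g',\tau)$, with $g,g'\in\operatorname{GL}_2^+(\mathbb{R})$ and each $\tau_i$ in the standard fundamental domain, such that
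\[(j(\tau_1),\dots,j(\tau_n))\in C,\qquad\tau_b=g\tau_a,\qquad\tau_{b'}=g'\tau_{a'}.\]
It is definable in $\mathbb{R}_{\mathrm{an,exp}}$. The conjugates of $s$ over a field of definition of $C$ give points of $Z$ with distinct $\tau$, in which $g$ and $g'$ are integer matrices with entries bounded polynomially in $\Delta$ \cite[Lemma 5.2]{HP12}. By \cite[Corollary 7.2]{HP16}, either there are $\ll_\epsilon\Delta^\epsilon$ such $\tau$, or $Z$ contains an analytic arc on which $\tau$ is nonconstant and $(g,g')$ lies in a real algebraic curve.

Suppose there is such an arc. Let $k$ be the number of nonconstant coordinates occurring in the two pairs. No two constant coordinates of $C$ are isogenous, so the equations of $Z$ express two of the $k$ nonconstant $\tau_i$ in terms of the others and of $g,g'$. On the arc, these $\tau_i$ and the $j(\tau_i)$ therefore have transcendence degree at most $(k-2)+1+1=k$ over $\C$. But the Ax-Schanuel theorem for $j$ \cite{PT} gives transcendence degree at least $k+1$ for $k$ nonconstant functions $\tau_i$, no two of which are related by $\operatorname{GL}_2^+(\Q)$. As $C$ is Hodge generic, this is a contradiction.
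\end{proof}

\begin{theorem}\label{main}
If Conjecture \ref{conj} fails for some curve, then $\per_p$ contains a wild tuple for some $p\leq\infty$.
\end{theorem}
\begin{proof}
Let $C$ be such a curve. By \cite[Theorem 2]{HP12}, only finitely many points of $C$ lie on special subvarieties of codimension at least 2 which have a constant coordinate. So $\Sigma$ is infinite for some choice of two distinct pairs.

Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR}, refining Masser and W\"ustholz, show that isogenous elliptic curves over a field of degree $d$ are joined by an isogeny of degree at most
\[10^7d^2\bigl(\max(h_F,985)+4\log d\bigr)^2,\]
where $h_F$ is the Faltings height of either curve. We have $h_F\ll h(j)+1$. Write $h(s)$ for the height of $s$ with respect to any fixed nonconstant function. Then $\Delta\ll[\Q(s):\Q]^3(h(s)+1)^2$. Taking $\epsilon=1/9$ in \ref{count} gives
\begin{equation}\label{large}
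h(s)\gg\Delta^{1/3}
\end{equation}
for all but finitely many $s\in\Sigma$.

If one pair contained a constant coordinate, its other coordinate would be nonconstant, and Pazuki's inequality would give $h(s)\ll 1+\log\Delta$. This contradicts (\ref{large}). So all the coordinates involved are nonconstant.

Choose any pole $c$ of $j_a$, lift the points of $\Sigma$ to $X$, and apply \ref{concentration}. After passing to an infinite subset, we may assume that the place $p\in S$ and the conjugate of $(X,c,x)$ are the same for all $s$. Conjugates of $C$ are Hodge generic, and conjugation preserves $N$ and $N'$. So \ref{small} applies to the points $s^\sigma$, with one fixed tuple $\theta$ and with
\[\ell\gg h(s)\gg\Delta^{1/3}.\]
Thus, for arbitrarily large $\ell$, there are integer vectors $\mathbf{n}$ with
\[\|\mathbf{n}\|\ll\ell^{4D},\qquad 0<|\mathbf{n}\cdot\theta|_p\ll\ell^{4D}e^{-\ell}.\]
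Hence $\theta$ is wild, with any $\kappa<1/(4D)$.
\end{proof}

The proof yields $p\in S$. So if $j_b$ is infinite or an algebraic integer at even one pole of $j_a$, then only complex periods are involved. Our final result uses this.

\begin{corollary}\label{cm}
Let $C\subseteq Y(1)^4$ be an irreducible Hodge generic curve over $\Qb$. Suppose its closure contains a point $(\infty,c_2,c_3,c_4)$, where $c_2$ is an algebraic integer or $\infty$, $c_3$ is a singular modulus, and $c_4$ is finite and not a singular modulus. Then only finitely many points of $C$ have $j_1$ isogenous to $j_2$ and $j_3$ isogenous to $j_4$.
\end{corollary}
\begin{proof}
Suppose not. Run the proof of \ref{main} with $(a,b)=(1,2)$ and with $c$ above the given point. Then $S=\{\infty\}$, and the hypotheses are preserved by conjugation. We obtain points with $\ell$ arbitrarily large at which $u_4(x)=g'u_3(x)$, where $g'$ is an integer matrix of positive determinant with entries $\ll\ell^4$. Since $g'$ is an isometry of $\uh$,
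\[|u_4(0)-g'u_3(0)|\ll e^{-\ell}.\]
Here $g'u_3(0)$ is a quadratic number of naive height $\ll\ell^8$, while $u_4(0)$ is the period ratio of an elliptic curve over $\Qb$ without complex multiplication. For such a ratio $\tau$, Masser \cite[Theorem I]{Mas} proves that $|\tau-\beta|\gg\exp(-(\log H)^4)$ for all quadratic $\beta$ of naive height at most $H$. This is a contradiction for large $\ell$.
\end{proof}

\end{document}
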